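\documentstyle[aps,manuscript]{revtex}
\begin{document}

\title{Origin of the Apparent Soft Spin Waves in Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
We present a theoretical study of the ferromagnetic phase of Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$, whose specific heat and magnetization have been attributed to very soft spin waves among the Pr moments. We derive a sharp limit on the rate at which a magnetic field can suppress the spin wave specific heat of any collinear Heisenberg ferromagnet, whatever its lattice, couplings or disorder. With the published lattice subtraction, the data at 12 K require $g\geq 2.4$, three times the Land\'e factor of Pr$^{3+}$. Pr spin waves then give at most 55\% of the observed suppression, however strongly they mix with the Mn magnons. We also solve a model of randomly split Pr crystal field doublets in the Mn exchange field. With two adjustable parameters and no Pr ordering, it reproduces the specific heat and its suppression at two temperatures to about 10\%. The same parameters give the small stiffness inferred from the magnetization and the size of the Pr moment.
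\end{abstract}

\section{Introduction}

The low temperature thermodynamics of the ferromagnetic (FM) perovskite manganites is usually described in terms of phonons, carriers and Mn spin waves. The spin wave stiffness $D$ of the metallic compounds varies little with composition, and is typically 130--190 meV-{\AA}$^{2}$.

Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$ does not follow this pattern. Below about 60 K a field of a few tesla converts it irreversibly from a canted antiferromagnet (CAFM) into a FM metal (Tomioka {\it et al.} 1996). In this metal, Roy {\it et al.} (2000, 2001) obtained $D=22$--28 meV-{\AA}$^{2}$ from the specific heat and the magnetization, while neutron scattering gives $D\approx150$ meV-{\AA}$^{2}$ (Fernandez-Baca {\it et al.} 2002). They proposed that the Pr ions, which acquire a FM moment below 60 K (Cox {\it et al.} 1998), support a second and much softer branch of spin waves.

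Later work has pointed to other possibilities. Smolyaninova {\it et al.} (2000) found a field dependence in Pr$_{0.65}$Ca$_{0.35}$MnO$_{3}$ which was not of the spin wave form, and associated the excess specific heat with charge order and disorder. Wahl {\it et al.} (2002) described Pr$_{0.8}$Ca$_{0.2}$MnO$_{3}$ by spin waves together with a Pr Schottky term which grows with field. Hemberger {\it et al.} (2004) showed that the Pr ground state in PrMnO$_{3}$ is a pair of crystal field singlets. To our knowledge, the Pr spin wave hypothesis has not been tested quantitatively, and no alternative has accounted for the numbers on which it rests.

We address both points here. Since nothing is known about the Pr--Pr exchange, we test the hypothesis with inequalities which hold for every choice of couplings. We find that the observed suppression of the specific heat is too strong for Pr spin waves. We then show that Pr crystal field doublets, analyzed as though they were spin waves, give a stiffness of the reported size. The inequalities are exact within harmonic spin wave theory, which is also the basis of the original analysis. The doublet model is phenomenological. We report no new measurements, and all numerical values follow from the formulas below and from published parameters.

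\section{Details of the Data}

Roy {\it et al.} (2001) fitted the specific heat of the FM state at 0, 3, 6 and 9 T to
\begin{equation}
C=\beta T^{3}+\delta T^{3/2},
\label{e1}
\end{equation}
with a field-independent $\beta$. They also fitted $C(H)$ between 1 and 9 T to a constant plus the spin wave expression, which can be written per mole as
\begin{equation}
C_{sw}=Rv\left(\frac{k_{B}T}{4\pi D}\right)^{3/2}
\left[\frac{15}{4}f_{5/2}(y)+3yf_{3/2}(y)+y^{2}f_{1/2}(y)\right].
\label{e2}
\end{equation}
Here $f_{p}(y)=\sum_{n\geq1}e^{-ny}/n^{p}$, $y=g\mu_{B}H/k_{B}T$, and $v=57$ {\AA}$^{3}$ is the volume per formula unit. The fits to $C(H)$ gave $D=28.0\pm0.3$ meV-{\AA}$^{2}$ at 5.5 K and $22.0\pm0.5$ meV-{\AA}$^{2}$ at 12 K. The zero field value of $\delta$ gave $D=25.3\pm0.5$ meV-{\AA}$^{2}$, which corresponds to $\delta=10.6$ mJ/mole-K$^{5/2}$.

The value of $g$ in these fits is not stated, but it can be recovered. The measured drop between 0 and 9 T at 5.5 K is quoted as $\sim70$ mJ/mole-K. Equation \ref{e2} with $D=28$ meV-{\AA}$^{2}$ gives 76 mJ/mole-K for $g=2$, and only 37 mJ/mole-K for the Pr$^{3+}$ Land\'e factor $g=0.8$. The fits therefore used $g=2$.

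We treat these fits only as a parameterization of the data, and take equation \ref{e1} to hold up to 12 K. At $H=0$, 1 and 9 T they give
\begin{equation}
C-\beta T^{3}=\left\{
\begin{array}{ll}
137,\ 126,\ 61\ \mbox{mJ/mole-K} & (5.5\ \mbox{K}),\\
442,\ 419,\ 251\ \mbox{mJ/mole-K} & (12\ \mbox{K}).
\end{array}\right.
\label{e3}
\end{equation}
To avoid domain effects we work with the drop between 1 and 9 T. This is 65 mJ/mole-K at 5.5 K and 168 mJ/mole-K at 12 K, with fitting errors of about 2\% and 3\%. It does not depend on any background subtraction.

The remaining magnetic specific heat does depend on the background. The drop of 70 mJ/mole-K is quoted as $\sim40\%$ of the total, which implies $\beta\approx0.23$ mJ/mole-K$^{4}$. Metallic manganites have $\beta\approx0.12$ mJ/mole-K$^{4}$ (Smolyaninova {\it et al.} 2000). We therefore consider two cases.

In case (a), all of $\beta T^{3}$ belongs to the lattice, as in the original analysis. The magnetic part then has the exponent $\alpha\equiv\partial\ln C/\partial\ln T=1.5$.

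In case (b), only $0.12\,T^{3}$ belongs to the lattice. This adds 18 and 190 mJ/mole-K to the two rows of equation \ref{e3}. The exponent is then largest at 9 T, where it is 1.85 at 5.5 K and 2.15 at 12 K.

\section{Thermodynamics of Mn and Pr Spin Waves}

In this section we obtain the largest field dependence which spin waves can produce. We consider spins $S_{i}$ at arbitrary positions, with
\begin{equation}
{\cal H}=-\sum_{i<j}J_{ij}{\bf S}_{i}\cdot{\bf S}_{j}-\mu_{B}H\sum_{i}g_{i}S_{i}^{z},
\qquad J_{ij}\geq0 .
\label{e4}
\end{equation}
The spin wave energies $E_{a}$ are the eigenvalues of $A=K+\mu_{B}HG$. Here $G$ is the diagonal matrix of the $g_{i}>0$, and $K$ has the quadratic form
\begin{equation}
\langle\psi|K|\psi\rangle=\sum_{i<j}J_{ij}\left|\sqrt{S_{j}}\,\psi_{i}-\sqrt{S_{i}}\,\psi_{j}\right|^{2}.
\label{e5}
\end{equation}
An easy-axis anisotropy along the field adds a positive diagonal term to $K$ and changes nothing below.

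We write $x_{a}=E_{a}/k_{B}T$ and $c(x)=(x/2)^{2}/\sinh^{2}(x/2)$. We also define $h(x)=-c'(x)=c(x)L(x/2)$, where $L(u)=\coth u-1/u$ is the Langevin function. The magnetic specific heat and its derivatives are
\begin{equation}
C=k_{B}\sum_{a}c(x_{a}),\qquad
\alpha C=k_{B}\sum_{a}x_{a}h(x_{a}),\qquad
-\frac{\partial C}{\partial H}=\frac{\mu_{B}}{T}\sum_{a}g_{a}h(x_{a}),
\label{e6}
\end{equation}
where $g_{a}=\langle a|G|a\rangle$ by first order perturbation theory.

The temperature derivative controls the field derivative. Let $\langle\cdots\rangle$ denote the average over modes with weights proportional to $c(x_{a})$, and let $\omega(x)=xL(x/2)=x\coth(x/2)-2$. The second relation in equation \ref{e6} states that $\langle\omega\rangle=\alpha$. The function $\omega$ is increasing and convex, since $(u\coth u)''=2(u\coth u-1)/\sinh^{2}u\geq0$. Jensen's inequality therefore gives $\langle x\rangle\leq\bar{x}$, where $\bar{x}$ solves $\omega(\bar{x})=\alpha$.

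The function $L$ is increasing and concave, since $L''=2(\cosh u/\sinh^{3}u-1/u^{3})$ and a comparison of Taylor coefficients shows that $\sinh^{3}u\geq u^{3}\cosh u$. A second use of Jensen's inequality gives $\langle L(x/2)\rangle\leq L(\bar{x}/2)$, that is,
\begin{equation}
k_{B}\sum_{a}h(x_{a})\leq\ell(\alpha)\,C,\qquad \ell(\alpha)=L(\bar{x}/2)=\alpha/\bar{x}.
\label{e7}
\end{equation}
If every $g_{i}$ is at most $g_{max}$, it follows that
\begin{equation}
-\frac{\partial\ln C}{\partial H}\leq\frac{g_{max}\mu_{B}}{k_{B}T}\,\ell(\alpha).
\label{e8}
\end{equation}

Equation \ref{e8} contains no stiffness and no density of states. It is an equality when all modes have the same energy and $g$ factor, so the function $\ell$ cannot be improved. An electronic term $\gamma T$ may be left in $C$, because it equals the specific heat of oscillators with a flat spectrum and $g_{a}=0$. The function $\ell$ increases with $\alpha$. For $\alpha=1.5$, 1.85 and 2.15 we have $\bar{x}=3.235$, 3.656 and 4.00, and $\ell=0.464$, 0.506 and 0.537.

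Integrating between 1 and 9 T, the drop is at most $g_{max}\ell\,\bar{C}\mu_{B}(8\ {\rm T})/k_{B}T$. We may take $\bar{C}$ to be the mean of the two end values, since the fitted $C(H)$ is convex over this range. The smallest $g_{max}$ which the data allow is listed in table \ref{t1}. It exceeds 0.8 at both temperatures and for both backgrounds. In case (a) at 12 K it is 2.4, which excludes spin waves of the Pr ions, the Mn ions, or any combination of the two.

We next ask how much the Mn spins can add to the Pr spin waves. Let $P$ project onto the Mn sites, so that $G=g+(2-g)P$ with $g=0.8$. Equations \ref{e6} and \ref{e7} give
\begin{equation}
-\frac{\partial C}{\partial H}\leq\frac{\mu_{B}}{k_{B}T}
\left[g\ell C+(2-g)k_{B}\,{\rm Tr}\,Ph(A/k_{B}T)\right].
\label{e9}
\end{equation}
If the Pr spin waves form a separate branch, as originally proposed, the last term contributes $1-g/2$ times the drop for the Mn magnons alone. Equation \ref{e2} with $D=150$ meV-{\AA}$^{2}$ makes this contribution 3 mJ/mole-K at 5.5 K and 6 mJ/mole-K at 12 K.

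With Pr--Mn exchange the soft modes can borrow Mn weight, but doing so costs Mn exchange energy. We bound this effect by the level-filling argument used for eigenvalue sums by Li and Yau (1983). Let $K_{Mn}$ contain only the Mn--Mn bonds in equation \ref{e5}. All other terms are positive, so $K_{Mn}\leq A$. For any energy $t>0$ we also have
\begin{equation}
P\leq K_{Mn}/t+P(1-K_{Mn}/t)_{+},
\label{e10}
\end{equation}
where $(\cdots)_{+}$ is the positive part. This is verified on each eigenvector of $K_{Mn}$.

We multiply equation \ref{e10} by the positive matrix $h(A/k_{B}T)$ and take the trace. The maximum of $h$ is $h_{max}=0.232$, near $x=2.35$. Per mole we obtain
\begin{equation}
k_{B}\,{\rm Tr}\,Ph\leq\frac{k_{B}T}{t}\,\alpha C+\frac{Rh_{max}}{t}\int_{0}^{t}N(E)\,dE,
\label{e11}
\end{equation}
where $N(E)$ is the number of modes of the Mn network below $E$ per formula unit.

The only input needed is thus the Mn spectrum below $t$. We assume that it is the one seen by neutrons, and take $N(E)\leq N_{0}(E)=v(E/D_{0})^{3/2}/6\pi^{2}$ with $D_{0}=125$ meV-{\AA}$^{2}$. This allows 30\% more modes than the measured parabola, to cover band curvature. Equations \ref{e9} and \ref{e11} then give
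\begin{equation}
-\frac{\partial C}{\partial H}\leq\frac{\mu_{B}}{k_{B}T}
\left\{\left[g\ell+(2-g)\frac{\alpha k_{B}T}{t}\right]C
+\frac{2}{5}(2-g)h_{max}RN_{0}(t)\right\}
\label{e12}
\end{equation}
for arbitrary FM Pr--Pr and Pr--Mn couplings. We choose $t/k_{B}=90$ K at 5.5 K and 180 K at 12 K, for which $N_{0}=0.0149$ and 0.0421.

The integrated bounds are given in table \ref{t1}. A separate Pr branch falls short of the data in all four rows. In case (a) no amount of mixing is sufficient at either temperature. At 12 K the three terms in the braces are 124, 40 and 39 mJ/mole-K, which limits the drop to 91 mJ/mole-K against the observed 168.

In case (b) the bound for arbitrary mixing is marginal at 12 K and inconclusive at 5.5 K. Approaching it at 12 K would, however, require the Mn magnons with energies up to about 15 meV to transfer their weight to thermal energies of a few meV. The neutron data instead show a stiff Mn branch.

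\section{Thermodynamics of the Pr Doublets}

The excitations responsible for the data must respond to a field more strongly than a Pr spin wave can. Crystal field transitions have this property, because they are not restricted to a unit change of $J_{z}$.

On the low symmetry A site, the $J=4$ multiplet of Pr$^{3+}$ splits into singlets, which can be chosen even under time reversal. Between the two lowest singlets, each component of the moment is an imaginary Hermitian $2\times2$ matrix. All three components are therefore proportional to one Pauli matrix. The ion has a moment $\mu\leq3.2\,\mu_{B}$ along a single axis, and its splitting can grow with field at a rate of up to $2\mu$.

This two-singlet description was used for PrMnO$_{3}$ by Hemberger {\it et al.} (2004). They found an in-plane moment component of $2.1\,\mu_{B}$ in a crystal with twinned $a$ and $b$ axes. We take this to be the component along each of the two axes, and fix $\mu=3.0\,\mu_{B}$.

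In the FM state the Mn spins add an exchange field $H_{ex}$ parallel to the applied field, as they do for Nd ions in Nd$_{0.67}$Sr$_{0.33}$MnO$_{3}$ (Gordon {\it et al.} 1999). An ion with crystal field splitting $\Delta$, whose axis has direction cosine $\eta$, then has the excitation energy
\begin{equation}
E=\sqrt{\Delta^{2}+\eta^{2}b^{2}},\qquad b=2\mu(H+H_{ex}).
\label{e13}
\end{equation}

We make three assumptions. The ions are independent. The random Pr/Ca environment spreads $\Delta$ uniformly between 0 and $W$. The axes are isotropic, so that $\eta$ is uniform between 0 and 1. The last assumption suits a polycrystal, and Roy {\it et al.} found consistent results for polycrystalline and single crystal samples.

A flat distribution of splittings is the standard hypothesis for glasses (Anderson {\it et al.} 1972, Phillips 1972), and inhomogeneously split Pr doublets are known in Pr$_{2-x}$Bi$_{x}$Ru$_{2}$O$_{7}$ (van Duijn {\it et al.} 2005). Field scaling of the kind found below also occurs for random singlets (Kimchi {\it et al.} 2018).

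For $E<W$, the fraction of ions with energy below $E$ is $W^{-1}\int(E^{2}-\eta^{2}b^{2})^{1/2}d\eta$, taken over $0<\eta<\min(1,E/b)$. Differentiating gives the density of states
\begin{equation}
\rho(E)=\frac{E}{Wb}\arcsin\left[\min(1,b/E)\right].
\label{e14}
\end{equation}
No gap opens at any field, because some axes are always nearly perpendicular to it. The field instead reduces the low energy density of states as $1/(H+H_{ex})$. This explains why a power law can survive at 9 T, where spin waves with $g=2$ would have a gap of 12 K.

For $k_{B}T\ll W$, the specific heat of 0.7 Pr ions per formula unit is
\begin{equation}
C_{Pr}=\gamma_{0}T\,\phi(u),\qquad u=\frac{b}{k_{B}T},\qquad
\gamma_{0}=0.7\,\frac{\pi^{2}Rk_{B}}{6W},
\label{e15}
\end{equation}
where
\begin{equation}
\phi(u)=\frac{6}{\pi^{2}u}\int_{0}^{\infty}\frac{x^{3}\arcsin[\min(1,u/x)]}{4\cosh^{2}(x/2)}\,dx .
\label{e16}
\end{equation}
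To evaluate $\phi$, we write the arcsine as $\pi/2-\arccos(u/x)$ for $x>u$, and expand $1/4\cosh^{2}(x/2)=\sum_{n}(-1)^{n+1}ne^{-nx}$. Integration by parts gives $\int_{u}^{\infty}e^{-nx}\arccos(u/x)\,dx={\rm Ki}(nu)/n$. Here ${\rm Ki}(z)=\int_{z}^{\infty}K_{0}(s)\,ds$, and $K_{0}$ and $K_{1}$ are modified Bessel functions. Differentiating three times with respect to $n$, we find
\begin{equation}
\phi(u)=\frac{6}{\pi^{2}u}\sum_{n\geq1}\frac{(-1)^{n+1}}{n^{3}}
\left[3\pi-(z^{3}+6z)K_{0}(z)-4z^{2}K_{1}(z)-6\,{\rm Ki}(z)\right]_{z=nu}.
\label{e17}
\end{equation}
Thus $\phi\rightarrow1$ for small $u$, and $\phi\rightarrow27\zeta(3)/2\pi u$ for large $u$. The specific heat crosses over from $T^{2}$ to $T$, and resembles $T^{3/2}$ in between.

The moment of one ion along the field is $\mu\eta(\eta b/E)\tanh(E/2k_{B}T)$. At $T=0$ its average is
\begin{equation}
m=\frac{\mu b}{W}\int_{0}^{1}\eta^{2}\sinh^{-1}\left(\frac{W}{\eta b}\right)d\eta
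=\frac{\mu b}{3W}\left[\ln\frac{2W}{b}+\frac{1}{3}+\frac{3b^{2}}{20W^{2}}+\cdots\right].
\label{e18}
\end{equation}
The thermal reduction follows by expanding the hyperbolic tangent and using $\int_{0}^{\infty}e^{-nE/k_{B}T}d\Delta/E=K_{0}(nu\eta)$:
\begin{equation}
m(0)-m(T)=\frac{2\mu k_{B}T}{Wu^{2}}\sum_{n\geq1}\frac{(-1)^{n+1}}{n^{3}}
\left[\frac{\pi}{2}-z^{2}K_{1}(z)-zK_{0}(z)-{\rm Ki}(z)\right]_{z=nu}.
\label{e19}
\end{equation}

We choose the two free parameters to match the specific heat, obtaining $H_{ex}=12$ T and $W/k_{B}=200$ K, so that $\gamma_{0}=47.9$ mJ/mole-K$^{2}$. At 5.5 K and $H=0$, 1 and 9 T we have $u=8.79$, 9.53 and 15.4, and $\phi=0.583$, 0.540 and 0.336. At 12 K we have $u=4.03$, 4.37 and 7.05, and $\phi=1.011$, 0.978 and 0.711. We add the Mn magnons with $D=150$ meV-{\AA}$^{2}$ and the lattice term of case (b). As table \ref{t2} shows, the two specific heats and the two drops then agree with the data to about 10\%.

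We can now analyze the model as if it were a gas of $g=2$ spin waves. Matching equation \ref{e1} at 5.5 and 12 K gives $D=24$ meV-{\AA}$^{2}$. Matching the drops to equation \ref{e2} gives 30 meV-{\AA}$^{2}$ at 5.5 K and 22.5 meV-{\AA}$^{2}$ at 12 K. The model therefore reproduces the small stiffness and also its reported decrease on warming, although every spin wave in it has $D=150$ meV-{\AA}$^{2}$.

The magnetization provides a test with no further parameters. The measurement at 7 T corresponds to an internal field of 6.5 T. At 10, 20 and 30 K, equation \ref{e19} then gives reductions of 0.0053, 0.034 and 0.077 $\mu_{B}$ per formula unit. We add the Mn term and equate the sum to the spin wave form $2\mu_{B}v(k_{B}T/4\pi D)^{3/2}f_{3/2}(y)$. This yields $D=31$, 27 and 27 meV-{\AA}$^{2}$, compared with the reported $25\pm2$ meV-{\AA}$^{2}$.

Equation \ref{e18} gives a Pr moment of $0.59\,\mu_{B}$ in zero field and $0.77\,\mu_{B}$ at 7 T. Cox {\it et al.} (1998) measured $0.45\,\mu_{B}$ in the zero-field-cooled state, which is only partly ferromagnetic. The high field moments tabulated by Roy {\it et al.} (2001) are $4.20\,\mu_{B}$ per formula unit, which exceeds the full Mn moment by $0.71\,\mu_{B}$ per Pr ion.

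\section{Discussion}

The strongest argument for soft spin waves was that three kinds of measurement gave nearly the same $D$. These measurements are not independent, since $\partial C/\partial H=T\,\partial^{2}M/\partial T^{2}$ for any system in equilibrium. Their agreement shows mainly that the thermal excitations have an effective moment near $2\,\mu_{B}$. This is too large for a Pr spin wave, but it arises naturally when a doublet with $2\mu=6\,\mu_{B}$ is averaged over orientations and splittings.

The doublets also bear on the field-induced transition. The exchange field cancels at a Pr site with equal numbers of up and down Mn neighbors. At 5.5 K such sites give $\gamma_{0}T=263$ mJ/mole-K, compared with 153 mJ/mole-K in the FM state. The specific heat should therefore fall at the CAFM--FM transition, as observed. The linear term of the zero-field-cooled compound, 30.6 mJ/mole-K$^{2}$ (Smolyaninova {\it et al.} 2000), is also comparable to $\gamma_{0}$.

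Integrating equation \ref{e18} over the exchange field shows that the Pr ions favor FM over antiferromagnetic Mn order by 17 J/mole. This is of the same size as the 15 J/mole released at the transition. It is not a calculation of that heat, which also involves the Zeeman work and the Mn energy. It does show that the Pr ions can stabilize the FM phase, as Roy {\it et al.} suggested, without ordering themselves.

These conclusions have definite limits. We have used the published fit parameters and not the raw curves. The inequalities neglect magnon interactions, and do not apply to canted or frustrated regions. Spin waves with $g=2$ are excluded only in case (a), so case (b) leaves room for soft Mn regions or for an effective Pr spin with $g\gtrsim1.3$.

The doublet model is one consistent explanation, and we have not shown that it is unique. It requires case (b), and its flat distribution is assumed. It omits the higher Pr singlets, and it has no sharp feature at 60 K. An electronic term of 3--7 mJ/mole-K$^{2}$, which we have left out as in the original fits, would raise the calculated total at 5.5 K by 10--20\%.

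Two measurements would test the model directly. First, after the nuclear, electronic, lattice and Mn terms are removed, $C/T$ should depend only on $(H+H_{ex})/T$. Below about 5 K it should be linear in $T$, with no gap at any field. Second, the low temperature magnetization should keep rising, by about $0.015\,\mu_{B}$ per formula unit per tesla at 7 T, whereas a saturated ferromagnet has no such slope. For $k_{B}T\ll b\ll W$, equations \ref{e15} and \ref{e18} relate the two effects through
\begin{equation}
\frac{C_{Pr}}{T^{2}}=-\frac{27\pi\zeta(3)}{16}\left(\frac{k_{B}}{\mu}\right)^{3}\frac{\partial^{2}M_{Pr}}{\partial H^{2}},
\label{e20}
\end{equation}
which contains neither adjustable parameter.

\section{Conclusions}

We have derived bounds on the field dependence of the spin wave specific heat which hold for any collinear Heisenberg ferromagnet in the harmonic approximation. The data on Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$ exceed the bound for a branch of Pr spin waves with the Land\'e $g$ factor, at both temperatures and for both lattice backgrounds. With the published background they exceed it for any FM coupling to the Mn spins. A solvable model of Pr crystal field doublets in the Mn exchange field accounts for the specific heat, the magnetization and the Pr moment together. In this picture the reported $D\approx25$ meV-{\AA}$^{2}$ is not a spin wave stiffness, and the calorimetry agrees with neutron scattering.

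\begin{table}[h]
\begin{center}
\caption{Drop in Specific Heat between 1 and 9 T, and Upper Bounds for Pr Spin Waves with $g=0.8$. Specific heats are in mJ/mole-K.}
\label{t1}
\begin{tabular}{cccccccc}
$T$ (K) & Case & $\bar{C}$ & $\alpha$ & Measured drop & Least $g_{max}$ & Separate branch & Any mixing\\
\tableline
5.5 & (a) & 94 & 1.50 & 65 & 1.5 & 37 & 57\\
5.5 & (b) & 112 & 1.85 & 65 & 1.2 & 47 & 73\\
12 & (a) & 335 & 1.50 & 168 & 2.4 & 61 & 91\\
12 & (b) & 525 & 2.15 & 168 & 1.3 & 107 & 159\\
\end{tabular}
\end{center}
\end{table}

\begin{table}[h]
\begin{center}
\caption{Comparison of the Doublet Model with Experiment. The first four rows were used to choose $H_{ex}$ and $W$, the next three restate them as stiffnesses, and the last three were not used. Specific heats are in mJ/mole-K and $D$ is in meV-{\AA}$^{2}$.}
\label{t2}
\begin{tabular}{lcc}
Quantity & Experiment & Model\\
\tableline
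Total $C$ at 5.5 K, $H=0$ & $\sim175$ & 183\\
Total $C$ at 12 K, $H=0$ (equation \protect\ref{e1}) & $\sim840$ & 819\\
Drop from 1 to 9 T at 5.5 K & 65 & 59\\
Drop from 1 to 9 T at 12 K & 168 & 163\\
\tableline
Apparent $D$ from $C(T)$ & 25.3 & 24\\
Apparent $D$ from $C(H)$ at 5.5 K & 28.0 & 30\\
Apparent $D$ from $C(H)$ at 12 K & 22.0 & 22.5\\
\tableline
Apparent $D$ from $M(T)$ & $25\pm2$ & 27--31\\
Pr moment in zero field ($\mu_{B}$) & 0.45 & 0.59\\
Pr moment in high field ($\mu_{B}$) & 0.71 & 0.77\\
\end{tabular}
\end{center}
\end{table}

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{description}
\item[]
Anderson, P. W., Halperin, B. I. and Varma, C. M., 1972, {\it Phil. Mag.} {\bf 25}, 1.
\item[]
Cox, D. E., Radaelli, P. G., Marezio, M. and Cheong, S.-W., 1998, {\it Phys. Rev.} {\bf B57}, 3305.
\item[]
Fernandez-Baca, J. A., Dai, P., {\it et al.}, 2002, {\it Phys. Rev.} {\bf B66}, 054434 (cond-mat/0110659).
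\item[]
Gordon, J. E., {\it et al.}, 1999, {\it Phys. Rev.} {\bf B59}, 127.
\item[]
Hemberger, J., Brando, M., Wehn, R., Ivanov, V. Yu., Mukhin, A. A., Balbashov, A. M. and Loidl, A., 2004, {\it Phys. Rev.} {\bf B69}, 064418.
\item[]
Kimchi, I., Sheckelton, J. P., McQueen, T. M. and Lee, P. A., 2018, {\it Nature Commun.} {\bf 9}, 4367.
\item[]
Li, P. and Yau, S.-T., 1983, {\it Commun. Math. Phys.} {\bf 88}, 309.
\item[]
Phillips, W. A., 1972, {\it J. Low Temp. Phys.} {\bf 7}, 351.
\item[]
Roy, M., Mitchell, J. F., Ramirez, A. P. and Schiffer, P., 2000, {\it Phys. Rev.} {\bf B62}, 13876.
\item[]
Roy, M., Mitchell, J. F., Ramirez, A. P. and Schiffer, P., 2001, {\it Phil. Mag.} {\bf B81}, 417 (cond-mat/0101223).
\item[]
Smolyaninova, V. N., Biswas, A., Zhang, X., Kim, K. H., Kim, B.-G., Cheong, S.-W. and Greene, R. L., 2000, {\it Phys. Rev.} {\bf B62}, R6093.
\item[]
Tomioka, Y., Asamitsu, A., Kuwahara, H., Moritomo, Y. and Tokura, Y., 1996, {\it Phys. Rev.} {\bf B53}, R1689.
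\item[]
van Duijn, J., {\it et al.}, 2005, {\it Phys. Rev. Lett.} {\bf 94}, 177201 (cond-mat/0410065).
\item[]
Wahl, A., Hardy, V., Martin, C. and Simon, Ch., 2002, {\it Eur. Phys. J.} {\bf B26}, 135 (cond-mat/0203365).
\end{description}

\end{document}
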